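\documentclass[aps,prd,superscriptaddress]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ee}{{\rm e}}
\newcommand{\bD}{{\bf D}}
\newcommand{\bE}{{\bf E}}
\newcommand{\bG}{{\bf G}}

\begin{document}
\title{Remarks on the exact two-body potential in $D=3$ nonlinear electrodynamics:\\ confinement and Painlev\'e VI}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the energy of two opposite static charges in $D=3$ nonlinear electrodynamics, without assuming that their fields superpose. For the confining model $-\frac14F^2-M\sqrt{-F^2}$ we obtain the exact force at every separation. The field equations of this model hide a Dirac equation on the Poincar\'e disk, and the force is given by a single Painlev\'e VI transcendent. For the whole family $-\frac14F^2-M(-F^2)^p$, $0<p<1$, we prove that the flux fills a bounded bag, and we find the string tension and the exact coefficient of the $L^{1/3}$ correction to the linear potential. We also show that the leading correction to the Coulomb potential in Born-Infeld-like electrodynamics is of $\ln L/L^2$ type, and that this theory is not equivalent to the Pagels-Tomboulis model.
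\end{abstract}
\maketitle

\section{Introduction}

The idea that the vacuum responds nonlinearly to an electromagnetic field goes back to Born and Infeld \cite{BI} and to Heisenberg and Euler \cite{HE}. It also underlies a simple picture of confinement, in which the QCD vacuum is replaced by a nonlinear dielectric \cite{PT,AP,LW}. A well-known example adds a square-root term to the Maxwell Lagrangian \cite{GG}. In all these theories the basic observable is the energy $V(L)$ of two opposite charges held at a distance $L$.

Gaete and Helay\"el-Neto \cite{GH} examined this observable for three models in $(2+1)$ dimensions. For Born-Infeld-like and Pagels-Tomboulis electrodynamics they reported a $1/L^2$ correction to the Coulomb logarithm, and inferred that the two are equivalent. For the Euler-Heisenberg-like family $-\frac14F^2-M(-F^2)^p$ they found linear confinement at $p=1/2$ and $p=3/4$. At $p=1/2$ their potential is the sum of a logarithm and a linear term. These potentials are the ones obtained from the field of an isolated charge. In a nonlinear theory, however, the field of a pair is a separate problem.

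Less is known about that problem. Planar Born-Infeld theory proper can be solved with holomorphic functions \cite{Pryce,Ferraro}. For the confining family the closest work is that of Dittrich and Gies \cite{DG}, who refined an analysis of Frenkel and Silva \cite{FS} for $p=3/4$, the one-loop effective action of QCD$_3$. From a formal large-distance expansion and an approximate flux profile they obtained a bag of width proportional to $L^{2/3}$ and an estimate of an $L^{1/3}$ correction to the linear potential. We know of no exact two-charge solution for any member of the family.

Our purpose is to supply one. For $p=1/2$ we express the force at all distances through a Painlev\'e VI transcendent, Eqs.~(\ref{system})--(\ref{PVI}). For every $0<p<1$ we construct the field of least energy and determine the $L^{1/3}$ term exactly, Eq.~(\ref{Vlarge}). We rely on two established tools. One is Chaplygin's hodograph transformation, long used in the theory of filtration with a limiting gradient \cite{BE}, whose constitutive law is that of the $p=1/2$ model. The other is the deformation method of Sato, Miwa and Jimbo \cite{SMJ}, which Palmer, Beatty and Tracy \cite{PBT} showed to yield Painlev\'e VI on the Poincar\'e disk. The transcendent that we meet has appeared in the Ising field theory on that disk \cite{DF}. The new point is that the two-charge problem has this hyperbolic symmetry, and that both the distance and the force can be read from the deformation data.

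The paper proceeds as follows. Section II defines the potential and treats the Born-Infeld-like and Pagels-Tomboulis models. Section III deals with the confining family. Section IV solves the square-root model, and Section V contains final remarks.

The metric has signature $(+,-,-)$, and $C$ denotes a constant that may change from line to line.

\section{On Born-Infeld-like and Pagels-Tomboulis electrodynamics}

We first fix the observable. For a purely electric field, $\bD=\partial{\cal L}/\partial\bE$ is parallel to $\bE$, and the energy density is $h(\bD)=\int_0^DE\,dD$, where $D=|\bD|$ and $E=|\bE|$. Place charges $\pm q$, $q>0$, at $(\mp L/2,0)$. Let $\bD_\pm$ be their Coulomb fields, $\bD_C=\bD_++\bD_-$, and $r$ the distance to the nearer charge. The static potential is the least energy allowed by Gauss' law,
\begin{equation}
V(L)=\inf\Big\{\int d^2x\;h(\bD_C+\bG)\ :\ \nabla\cdot\bG=0,\quad \int d^2x\,\bG^2<\infty\Big\}. \label{Vdef}
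\end{equation}
When the self-energies diverge, as in Sections III and IV, we integrate over $r>\epsilon$, add $(q^2/2\pi)\ln\epsilon$, and let $\epsilon\to0$. Maxwell theory gives $V=(q^2/2\pi)\ln L$. The normalization of Ref.~\cite{GH} is half of this.

The Born-Infeld-like Lagrangian is
\begin{equation}
{\cal L}=\beta^2\Big\{1-\Big[1+\frac{F_{\mu\nu}F^{\mu\nu}}{4p\beta^2}\Big]^p\Big\},\qquad 0<p<1,
\end{equation}
so that $D=E(1-E^2/2p\beta^2)^{p-1}$. The function $h$ is smooth and convex, and its Hessian is at most $1$. Writing $h=\frac12D^2+n$, we have
\begin{equation}
n=-\frac{\mu}{4}D^4+O(D^6),\qquad \mu=\frac{1-p}{2p\beta^2},\qquad |\nabla^3n|\le CD . \label{nprop}
\end{equation}

Let us show that $\bG=0$ is optimal up to $O(L^{-2})$. For any function $u$ with square-integrable gradient we have $h(\bD)\ge\bD\cdot\nabla u-{\cal L}(\nabla u)$ and $\int\bG\cdot\nabla u=0$. Hence
\begin{equation}
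0\le\int h(\bD_C)-V\le\int\Gamma,\qquad \Gamma=h(\bD_C)+{\cal L}(\nabla u)-\bD_C\cdot\nabla u .
\end{equation}
Take $u=u_++u_-$, where $\nabla u_\pm=\nabla h(\bD_\pm)$ are the exact one-charge fields. Within $r<2$, cut off the potential of the distant charge smoothly, so that it is constant for $r<1$ and its gradient remains $O(1/L)$. For $r<1$ the bound on the Hessian gives $\Gamma\le C/L^2$. For $r>1$ and large $L$ the fields stay away from the maximal value $\sqrt{2p}\,\beta$, so $\Gamma\le C|\nabla u-\nabla h(\bD_C)|^2$. This is at most $C/(L^2r^4)$, because (\ref{nprop}) implies
\[
|\nabla n(\bD_C)-\nabla n(\bD_+)-\nabla n(\bD_-)|\le CD_+D_-(D_++D_-).
\]
Therefore $V=\int h(\bD_C)+O(L^{-2})$.

Next, separating the Maxwell part and the one-charge terms,
\begin{equation}
\int h(\bD_C)=\frac{q^2}{2\pi}\ln\frac{L}{L_0}+\int\big[n(\bD_C)-n(\bD_+)-n(\bD_-)\big],
\end{equation}
with $L_0$ independent of $L$. The last integrand is $O(r^{-4})$, so the region $r>L/2$ contributes $O(L^{-2})$. In the disk $r<L/2$ about the positive charge it equals
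\[
\nabla n(\bD_+)\cdot\bD_-+\tfrac12\,\bD_-\cdot\nabla\nabla n(\bD_+)\cdot\bD_-+O(L^{-3}r^{-1}).
\]
The first term integrates to zero on each circle, since $\bD_-$ has no flux through it. The remainder contributes $O(L^{-2})$. So does the error made by replacing $\bD_-$, in the second term, by its value at the center. The angular average of that term is then $\frac14(q/2\pi L)^2\Delta n(\bD_+)$, where $\Delta n$ is bounded and equals $-4\mu D^2+O(D^4)$. Integrating over both disks we arrive at
\begin{equation}
V=\frac{q^2}{2\pi}\ln\frac{L}{L_0}-\frac{(1-p)\,q^4}{8\pi^3p\,\beta^2}\,\frac{\ln (L/L_0)}{L^2}+O(L^{-2}). \label{VBI}
\end{equation}
The correction exceeds the one reported in \cite{GH} for $p=3/4$ by a logarithm, and has the opposite sign.

The Pagels-Tomboulis model has ${\cal L}\propto E^{2+4\delta}$ with $\delta>0$. Thus $h\propto D^m$, with $m=(2+4\delta)/(1+4\delta)$ between $1$ and $2$. As in three space dimensions \cite{ASW}, scaling fixes the potential: the substitution $\bD({\bf x})\to\bD({\bf x}/L)/L$ gives
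\begin{equation}
V(L)=V(1)\,L^{4\delta/(1+4\delta)} .
\end{equation}
Here $V(1)$ is finite because $\int D_C^m<\infty$, and positive because every small circle about a charge carries flux $\pm q$. This pure power differs from (\ref{VBI}), so the two models are not equivalent.

\section{On confining Euler-Heisenberg-like electrodynamics}

\subsection{Reduction to a linear problem}

We turn to the family
\begin{equation}
{\cal L}=-\frac14F_{\mu\nu}F^{\mu\nu}-M\,(-F_{\mu\nu}F^{\mu\nu})^p,\qquad M>0,\quad 0<p<1,
\end{equation}
for which
\begin{equation}
D=E\big[1-(\lambda/E)^{2-2p}\big],\qquad \lambda^{2-2p}=2^{p+1}pM .
\end{equation}
As in \cite{DG}, we use the branch $E\ge\lambda$, which contains the Coulomb regime. There $E(D)$ is analytic and increasing, and
\begin{equation}
E=\lambda+\kappa D+O(D^2),\qquad \kappa=\frac1{2-2p}.
\end{equation}
The energy density is strictly convex, with a conical point at $\bD=0$.

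Let $z=x+iy$, and let $\theta$ be the direction of the field. Away from the charges the field equations say that $du=E_xdx+E_ydy$ and $d\psi=D_ydx-D_xdy$ are closed forms. Solving for $dz$,
\begin{equation}
dz=\ee^{i\theta}\Big(\frac{du}{E}-i\,\frac{d\psi}{D}\Big). \label{dz}
\end{equation}
We replace $D$ by a variable $t$, and define
\begin{equation}
k=\Big(\frac DE\frac{dE}{dD}\Big)^{1/2},\qquad t=\int_0^D k\,\frac{dD}{D},\qquad K=\frac{E}{kD}.
\end{equation}
Thus $E_t=kE$ and $D_t=D/k$. Near $t=0$,
\begin{equation}
D\simeq\frac{\lambda t^2}{4\kappa},\qquad k\simeq\frac t2,\qquad K\simeq\frac{8\kappa}{t^3}, \label{smallt}
\end{equation}
each up to an even analytic factor $1+O(t^2)$. As $t\to\infty$, the quantities $k-1$, $K-1$ and $K_t$ vanish exponentially, while $D$ and $E$ grow like $\ee^t$.

With $(t,\theta)$ as independent variables, the right side of (\ref{dz}) is closed exactly when $u_t=K\psi_\theta$ and $u_\theta=-K\psi_t$. This leaves the linear equation
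\begin{equation}
(K\psi_t)_t+K\psi_{\theta\theta}=0, \label{chap}
\end{equation}
and the position is recovered from
\begin{equation}
z_t=\frac{\ee^{i\theta}}{D}\Big(\frac{\psi_\theta}{k}-i\psi_t\Big),\qquad
z_\theta=-\frac{\ee^{i\theta}}{D}\Big(\frac{\psi_t}{k}+i\psi_\theta\Big). \label{zder}
\end{equation}
Fix $\tau>0$, which will be the value of $t$ midway between the charges. We solve (\ref{chap}) in the slit half-strip
\begin{equation}
\Sigma=\{t>0,\ |\theta|<\pi\}\setminus\{t\ge\tau,\ \theta=0\},
\end{equation}
with $\psi=q/2$ on the slit and $\psi=0$ on the other edges. We shall verify below that the result is the field of least energy.

The function $\psi_\infty=\frac q2(1-|\theta|/\pi)$ satisfies the equation and the boundary conditions for $t>\tau$. Cut it off so that it vanishes for $t<\tau/2$. The Lax-Milgram theorem then gives a unique correction in the completion ${\cal H}$ of $C_c^\infty(\Sigma)$ under the norm $(\int K|\nabla\psi|^2)^{1/2}$. The solution is even in $\theta$. Since $\psi_0(t)=\int_0^tdt/K$ also solves (\ref{chap}), the maximum principle gives
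\begin{equation}
0<\psi\le\frac q2\min\Big\{1,\frac{\psi_0(t)}{\psi_0(\tau)}\Big\}. \label{bounds}
\end{equation}
Four further properties follow from standard elliptic estimates \cite{GT}.

(a) \emph{The edge $t=0$.} The bounded function $v=\psi/\psi_0$ obeys $\nabla\cdot(K\psi_0^2\nabla v)=0$, and $K\psi_0^2$ is $t^5$ times a positive even analytic function. Regard $t$ as the radius in $\mathbb R^6$. The equation is then uniformly elliptic in seven dimensions, with analytic coefficients, and the axis $t=0$ is removable for bounded solutions. So $v$ is analytic and even in $t$, and $v(0,\theta)>0$ for $|\theta|<\pi$. Odd reflection covers $\theta=\pm\pi$. By (\ref{zder}), $z$ is smooth up to $t=0$.

(b) \emph{Large $t$.} The barrier $\ee^{-t/4}\cos(|\theta|/2-\pi/4)$ shows that $\psi-\psi_\infty$ and its gradient are $O(\ee^{-t/4})$.

(c) \emph{Gradient bounds.} Write $\tau-t-i\theta=\varrho\,\ee^{i\vartheta}$ and $\ell=\min\{\tau,1\}$. Uniformly in $\tau$, we have $|\nabla\psi|\le C/\min\{t,\varrho,1\}$. For $\varrho<\ell/2$, the barrier $\varrho^{1/8}\cos(\vartheta/4)$ improves this to $C\ell^{-1/8}\varrho^{-7/8}$. In particular $z$ is continuous at the tip of the slit, where we set $z=0$.

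(d) \emph{Dependence on $\tau$.} A diffeomorphism supported in a small disk moves the tip. After pulling back, the problem is posed on a fixed space ${\cal H}$, with a coercive form and data that are smooth in $\tau$. Hence $\psi$ and $v$ are jointly smooth in $(t,\theta,\tau)$ away from the tip. So is $z$, whose normalization can equally be written as ${\rm Re}\,z=0$ on $\{\theta=0,\,t<\tau\}$ and ${\rm Im}\,z=0$ on the slit.

\subsection{The bag and the force}

Let us follow the image of $\partial\Sigma$. By Hopf's lemma $\psi_\theta<0$ on the upper side of the slit and on $\theta=\pi$. Along the first of these edges, $z$ therefore moves from $0$ to the left on the real axis and tends to a point $-L/2$, where
\begin{equation}
L=2\int_\tau^\infty\frac KE\,|\psi_\theta(t,0^+)|\,dt . \label{Lint}
\end{equation}
By (b), for $0\le\theta\le\pi$,
\begin{equation}
z=-\frac L2+\frac{q\,\ee^{i\theta}}{2\pi D}\big[1+O(\ee^{-t/4})\big]. \label{near}
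\end{equation}
As we return along $\theta=\pi$, the point $z$ keeps moving to the left on the axis. On the edge $t=0$ we have $z_\theta=-\ee^{i\theta}v(0,\theta)/\lambda$, so the tangent turns monotonically through $2\pi$. The two remaining edges give the mirror images of the first two. The image is thus a closed $C^1$ curve whose tangent turns monotonically and exactly once. It bounds a convex set $B_+$ that rests on the real axis.

By (\ref{zder}), $\bar z$ is a locally quasiregular function of $t+i\theta$, with distortion $\max\{k,1/k\}$. Such maps obey the argument principle \cite{AIM}, so $z$ maps $\Sigma$ one-to-one onto the interior of $B_+$. Its inverse defines $\bD$, $\bE$, $u$ and $\psi$ there. We reflect these fields in the $x$ axis, call the union of $B_+$ and its mirror image the bag, and set $\bD=0$ outside. Now $\psi$ equals $q/2$ on the axis between the charges and vanishes on the rest of $\partial B_+$, so Gauss' law holds in the whole plane. Near the charges (\ref{near}) gives $\bD-\bD_C=O(r^{-3/4})$, and $\bE-\bD=O(r^{1-2p})$. Both are square integrable there.

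To see that this field minimizes the energy, extend $u$ to the upper half-plane by giving it its value at the nearest point of $B_+$, and then reflect evenly. The nearest point lies on the curved part of $\partial B_+$, where $|du|=\lambda|dz|$. Since projection onto a convex set does not increase distances, $|\nabla u|\le\lambda$ outside the bag. Convexity now gives, inside and outside the bag,
\begin{equation}
h(\bD+\bG)-h(\bD)\ge\nabla u\cdot\bG,
\end{equation}
with equality only where $\bG=0$. For a divergence-free, square-integrable $\bG$ of finite energy, the integral of the right side over $r>\epsilon$ tends to zero. Indeed, $u$ is bounded at infinity, and near each charge it is a radial logarithm plus a function with square-integrable gradient. Hence $\bD$ is the unique minimizer in (\ref{Vdef}).

The stress tensor $T_{ij}=E_iD_j-\delta_{ij}(ED-h)$ is conserved and vanishes on the boundary of the bag. Its flux through the line $x=0$, which is the image of $\{\theta=0,\,t<\tau\}$ and its reflection, is the attractive force
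\begin{equation}
F=\int T_{xx}\,dy=2\int_0^\tau\frac hD\,\psi_t(t,0)\,dt . \label{Fint}
\end{equation}

By (c) and (d), $L$ and $F$ are continuous in $\tau$, and $L=O(\ee^{-\tau})$ as $\tau\to\infty$. We show next that $L\to\infty$ as $\tau\to0$. Uniqueness of the minimizer makes $\tau\mapsto L$ injective, so every separation corresponds to exactly one $\tau$. Moreover $F=dV/dL$. To check this, stretch a vertical strip between the charges smoothly by a total amount $\varepsilon$, carrying the flux lines along. This gives $V(L+\varepsilon)\le V(L)+\varepsilon F(L)+O(\varepsilon^2)$ for both signs of $\varepsilon$, locally uniformly in $L$. Exchanging $L$ and $L+\varepsilon$ gives the opposite bound.

\subsection{Large separations}

Let $\tau\to0$, with $(t,\theta)=\tau(\hat t,\hat\theta)$ and $\Psi=2\psi/q$. By (\ref{bounds}) and (c), the functions $\Psi$ form a compact family. Any limit solves $\nabla\cdot(\hat t^{-3}\nabla\Psi)=0$ in the half-plane $\hat t>0$ slit along $\{\hat t\ge1,\,\hat\theta=0\}$. It equals $1$ on the slit and is $O(\hat t^{\,4})$.

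There is only one such function. The difference of two of them, divided by $\hat t^{\,4}$, is a bounded harmonic function in $\mathbb R^7$ off the slit, and it vanishes on the slit. Odd reflection outside the unit ball, performed on each side, shows that it tends to zero at infinity. It therefore vanishes. In the coordinates $\hat t+i\hat\theta=\sin(\sigma_1+i\sigma_2)$, $0<\sigma_1<\pi/2$, the weight $\hat t^{-3}$ factorizes, and the solution is
\begin{equation}
\Psi=\frac32\int_0^{\sigma_1}\sin^3\sigma\,d\sigma .
\end{equation}
On the slit $|\Psi_{\hat\theta}|=\frac32(\hat t^{\,2}-1)^{-1/2}$. Also $h/D=\lambda[1+t^2/8+O(t^4)]$ by (\ref{smallt}). The bounds (c) justify dominated convergence in (\ref{Lint}) and (\ref{Fint}), and we get
\begin{equation}
L\sim\frac{12\kappa q}{\lambda\tau^3}\int_1^\infty\frac{d\hat t}{\hat t^{\,3}\sqrt{\hat t^{\,2}-1}}=\frac{3\pi\kappa q}{\lambda\tau^3},\qquad
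F-\lambda q\sim\frac{3\lambda q\tau^2}{16}\int_0^{\pi/2}\sin^5\sigma\,d\sigma=\frac{\lambda q\tau^2}{10}. \label{asym}
\end{equation}
Eliminating $\tau$ and integrating, we obtain for every $0<p<1$
\begin{equation}
V=\lambda q\,L+\frac3{10}\Big(\frac{3\pi}{2-2p}\Big)^{2/3}(\lambda q^5)^{1/3}\,L^{1/3}+o(L^{1/3}). \label{Vlarge}
\end{equation}
For $p=3/4$ the numerical coefficient is $\frac3{10}(6\pi)^{2/3}\approx2.125$. The two approximate profiles considered in \cite{DG} gave $12/5$ and $2.17$.

\section{On the square-root model}

\subsection{A hidden hyperbolic symmetry}

We now take $p=1/2$, so that $E=\lambda+D$ with $\lambda=\sqrt2M$. In units where $\lambda=1$,
\begin{equation}
D=\sinh^2(t/2),\qquad E=\cosh^2(t/2),\qquad k=\tanh(t/2).
\end{equation}
Write $z\,\ee^{-i\theta}=X+iY$ and introduce $\chi=\bE\cdot{\bf x}-u$. Then $\chi_t=kEX$ and $\chi_\theta=EY$. Since $D=k^2E$, we also have
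\[
d(\psi+yD_x-xD_y)=Y\,dD-XD\,d\theta=k(\chi_\theta\,dt-\chi_t\,d\theta),
\]
so that $\nabla\cdot(k\nabla\chi)=0$. Define
\begin{equation}
w=\ee^{-t-i\theta},\qquad \phi=w^{-1/2}\sqrt k\,(\chi_t-i\chi_\theta)=w^{-1/2}\sqrt k\,E\,(kX-iY). \label{phi}
\end{equation}
Because $k_t/k=1/\sinh t$, the equations $\chi_{t\theta}=\chi_{\theta t}$ and $\nabla\cdot(k\nabla\chi)=0$ are together equivalent to
\begin{equation}
\partial_{\bar w}\phi=\frac{\bar\phi}{2(1-|w|^2)} . \label{dirac}
\end{equation}
This is the Dirac equation for a Majorana field of mass $1/2$ on the Poincar\'e disk. It is invariant under $\phi\mapsto(dm/dw)^{1/2}\,\phi\circ m$ for every M\"obius automorphism $m$ of the disk. Of these three symmetries, only the rotations are visible in the original problem.

The left half of the bag corresponds to the disk cut from $w_0=\ee^{-\tau}$ to $1$. The charge sits at $w=0$ and the midpoint at $w_0$. Continuation across the cut leads to the right half, where the same field occurs at $-z$. Thus $\phi$ changes sign around $w_0$, and by (\ref{phi}) it also does so around $0$.

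Call a two-valued solution $f$ of (\ref{dirac}) \emph{admissible} if it changes sign around $0$ and $w_0$, grows at most like a power at these points, and has $f/\sqrt{1-|w|^2}$ smooth up to the unit circle. Branches are specified on the segment $(0,w_0)$, where powers of $w$ are taken positive. Admissible solutions form a real vector space, which contains $\phi$ by (a)--(c).

Near $w=0$, Eq.~(\ref{dirac}) couples only the angular modes $n$ and $-n-1$. Separation of variables gives the usual local expansion \cite{SMJ,PBT},
\begin{equation}
f=\sum_{n\in\mathbb Z+1/2}\big[\alpha_nw^nA_n(|w|^2)+\bar\alpha_n\bar w^{n+1}B_n(|w|^2)\big], \label{local}
\end{equation}
with finitely many negative $n$. Here $A_n(\zeta)$ and $B_n(\zeta)$ are the power series determined by
\begin{equation}
\frac{dA_n}{d\zeta}=\frac{B_n}{2(1-\zeta)},\qquad \zeta\frac{dB_n}{d\zeta}+(n+1)B_n=\frac{A_n}{2(1-\zeta)},\qquad A_n(0)=1. \label{AB}
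\end{equation}
We call $[f]=\sum\alpha_nw^n$ the symbol of $f$. The behavior at $w_0$ is described by $[Jf]$, where $J$ is the symmetry that exchanges the two branch points:
\begin{equation}
(Jf)(w)=\frac{i\sqrt{1-w_0^2}}{1-w_0w}\;f\Big(\frac{w_0-w}{1-w_0w}\Big),\qquad J^2=-1 .
\end{equation}
We shall need two facts about admissible solutions.

(i) \emph{If $[f]=O(w^{1/2})$ and $[Jf]=O(w^{-1/2})$, then $f=0$.} Reversing (\ref{phi}), $f$ defines the closed form $d\chi=-k^{-1/2}\,{\rm Re}(fw^{-1/2}dw)$ on the double cover of the disk branched at $w_0$. By hypothesis this form is bounded in local coordinates. The cover is simply connected, so $\chi$ is single-valued. Since $k$ vanishes on the boundary, Green's formula gives $\int k|\nabla\chi|^2=0$.

(ii) \emph{Any two admissible solutions satisfy}
\begin{equation}
{\rm Im}\,{\rm Res}_{w=0}\big([f_1][f_2]+[Jf_1][Jf_2]\big)=0. \label{pair}
\end{equation}
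Indeed, by (\ref{dirac}) the single-valued form ${\rm Re}(f_1f_2\,dw)$ is closed, and it vanishes on the unit circle. Its integral over a small circle about $0$ is independent of the radius. It therefore equals the constant term obtained from (\ref{local}), which is $-2\pi\,{\rm Im}\,{\rm Res}\,[f_1][f_2]$. The circle about $w_0$ gives the second term.

\subsection{The deformation equations}

A Killing vector $Z(w)\partial_w$ acts on admissible solutions as $Z\partial_w+\bar Z\partial_{\bar w}+\frac12\,dZ/dw$. Let $T$, $N$ and $R$ correspond to $Z=\frac12(1-w^2)$, $\frac i2(1+w^2)$ and $iw$. To find their action on symbols, keep the terms of (\ref{local}) with integer powers of $\bar w$, apply the operator, and set $\bar w=0$. Since $dA_n/d\zeta=1/[4(n+1)]$ at $\zeta=0$, the action is complex linear, with
\begin{equation}
Tw^n=\tfrac12\big(nw^{n-1}-\rho_nw^{n+1}\big),\quad
Nw^n=\tfrac i2\big(nw^{n-1}+\rho_nw^{n+1}\big),\quad
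Rw^n=i\big(n+\tfrac12\big)w^n, \label{action}
\end{equation}
where $\rho_n=n+1-1/[4(n+1)]$. Note that $\rho_{-1/2}=0$.

From now on $s=\sinh\tau$, $c=\cosh\tau$, $U=cR-N$, and a prime denotes $\partial/\partial\tau$ at fixed $w$. The definition of $J$ gives
\begin{equation}
JT=-TJ,\qquad JR=\frac1s\,UJ,\qquad JU=s\,RJ,\qquad J(f')=(Jf)'-\frac1s\,TJf . \label{comm}
\end{equation}

The physical quantities are the first three coefficients of $[\phi]$. Inserted in (\ref{phi}), the constant $z=-L/2$ and the radial field $z=q\,\ee^{i\theta}/2\pi D$ give, respectively,
\[
-\frac L8\sqrt{1-|w|^2}\,\big(w^{-3/2}-\bar w^{-1/2}\big),\qquad
\frac{q}{2\pi}\,\frac{w^{-1/2}+\bar w^{1/2}}{\sqrt{1-|w|^2}} .
\]
These are single terms of (\ref{local}), with $n=-3/2$ and $n=-1/2$. By (\ref{near}) the rest of $\phi$ has $n\ge1/2$, and all coefficients are real by reflection symmetry. Hence
\[
z=-\frac L2+\frac{q\,\ee^{i\theta}}{2\pi D}+4\alpha_{1/2}\,\bar w^2+O(|w|^3).
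\]
We evaluate the force on a closed curve of constant $t$ around the charge. There $ED-h$ is constant and drops out, which leaves $F=ED\oint\cos\theta\;{\rm Im}(\ee^{-i\theta}z_\theta)\,d\theta$. Letting $t\to\infty$ we find $F=\pi\alpha_{1/2}/2$. Thus
\begin{equation}
[\phi]=-\frac L8\,w^{-3/2}+\frac q{2\pi}\,w^{-1/2}+\frac{2F}{\pi}\,w^{1/2}+\cdots . \label{symbol}
\end{equation}
At $w_0$ the function $\phi$ is bounded, and $[J\phi]$ begins with a nonzero multiple of $w^{1/2}$. A higher leading power would make ${\rm Im}\,z$ change sign around the tip of the slit, whereas $z(\Sigma)$ lies in the upper half-plane.

Now consider $(\phi/L)'$. By (d) it is admissible, and symbols may be differentiated term by term, because their coefficients are given by Fourier integrals on a fixed circle. Its symbol is $O(w^{-1/2})$. By (\ref{action}) and (\ref{comm}), the symbol of its image under $J$ begins with a nonzero multiple of $w^{-1/2}$. By (i), its own $w^{-1/2}$ coefficient cannot vanish either. Normalizing it, we get admissible solutions $f$ and $g=Jf$ with
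\begin{equation}
[f]=w^{-1/2}+a\,w^{1/2}+\tfrac43\hat a\,w^{3/2}+\cdots,\qquad
[g]=i\gamma\big(w^{-1/2}+b\,w^{1/2}+\tfrac43\hat b\,w^{3/2}+\cdots\big).
\end{equation}
The coefficients $a,\hat a,b,\hat b,\gamma$ are smooth real functions of $\tau$, and $\gamma\neq0$. We set $P=\gamma^2$.

Let us record a symbol by its coefficients of $(w^{-3/2},w^{-1/2},w^{1/2})$, and put
\[
{\bf a}=(-\tfrac14,\tfrac a4,\hat a),\qquad {\bf b}=(-\tfrac14,\tfrac b4,\hat b),\qquad {\bf e}=(0,0,1).
\]
Equations (\ref{action}) and (\ref{comm}) yield the following table, in which no lower powers occur:
\begin{equation}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
\text{solution}&\text{its symbol}&\text{symbol of its image under }J\\ \hline
Tf&{\bf a}&-i\gamma\,{\bf b}\\
Tg&i\gamma\,{\bf b}&{\bf a}\\
Rf&ia\,{\bf e}&(\gamma/s)({\bf b}-cb\,{\bf e})\\
Rg&-\gamma b\,{\bf e}&(i/s)({\bf a}-ca\,{\bf e})\\
Uf&-i({\bf a}-ca\,{\bf e})&-s\gamma b\,{\bf e}\\
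Ug&\gamma({\bf b}-cb\,{\bf e})&-isa\,{\bf e}\\
f'&a'\,{\bf e}&i\big(0,\gamma',(\gamma b)'\big)-(i\gamma/s)\,{\bf b}\\
(g/\gamma)'&ib'\,{\bf e}&{\bf a}/(s\gamma)-\big(0,(1/\gamma)',(a/\gamma)'\big)
\end{array}
\end{equation}
By (i), both $f'+\gamma Rg$ and $(g/\gamma)'-Rf/P$ vanish. Their coefficients give
\begin{equation}
a'=Pb,\qquad b'=\frac aP,\qquad \frac{\gamma'}{\gamma}=-\frac{a-b}{4s},\qquad
\hat a-\hat b=ca-sb'+\frac b4(a-b). \label{def}
\end{equation}
Applying (\ref{pair}) to the pairs $(Uf,Tf)$ and $(Ug,Tg)$, we find
\begin{equation}
\hat a=\frac{a^2}8+\frac{ca}2+\frac{sPb}2,\qquad \hat b=\frac{b^2}8+\frac{cb}2+\frac{sa}{2P}. \label{hats}
\end{equation}
The last equation of (\ref{def}) then becomes the constraint
\begin{equation}
\tfrac14(a-b)^2=c\,(a+b)-s\,(Pb+a/P). \label{constr}
\end{equation}

It remains to identify the physical field. The symbol of $\phi-(L/2\gamma)Ug$ is real and $O(w^{-1/2})$, so by (i) this solution is a multiple of $f$. It is bounded at $w_0$ and $f$ is not, so it vanishes. Comparison with (\ref{symbol}) gives
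\begin{equation}
\frac q{2\pi}=\frac{Lb}8,\qquad \frac{2F}\pi=\frac L2\,(\hat b-cb). \label{ident}
\end{equation}
In view of (\ref{hats}), this means $F/q=b/8-c/2+sb'/2b$.

\subsection{The exact potential}

The constants of integration follow from (\ref{asym}) with $\kappa=1$. As $\tau\to0$, it gives $b\sim4\tau^3/3\pi^2$ and $F/q\to1$, hence $sb'/b\to3$. Since $P=a/b'$, the constraint reads $a\,[a-4+o(1)]=O(\tau^3)$. By continuity, either $a\to4$ or $a=O(\tau^3)$. In the second case $P'/P=O(\tau^2)$, so $P$ has a positive limit and $a=Pb'$ is of exact order $\tau^2$, a contradiction. Therefore $a\to4$ and $P\sim\pi^2/\tau^2$.

These conditions select a single solution. Put $P=\pi^2\tilde P/\tau^2$ and $b=4\tau^3\tilde b/3\pi^2$. Then
\begin{equation}
a=4+\frac43\int_0^\tau\!\sigma\tilde P\tilde b\,d\sigma,\quad
\ln\tilde P=\int_0^\tau\!\Big(\frac2\sigma-\frac{a-b}{2\sinh\sigma}\Big)d\sigma,\quad
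\tilde b=\frac3{4\tau^3}\int_0^\tau\frac{\sigma^2a}{\tilde P}\,d\sigma . \label{iter}
\end{equation}
Evaluated in this order, the three formulas define a map on pairs $(\tilde P,\tilde b)$ near $(1,1)$, with Lipschitz constant $O(\tau^2)$ in the supremum norm. It is a contraction on a short interval, and also on a small complex disk. The solution is thus unique, and $a,\tilde P,\tilde b$ are analytic at $\tau=0$.

We can now restore $\lambda=\sqrt2M$ and collect the main result. The system
\begin{equation}
a'=Pb,\qquad b'=\frac aP,\qquad \frac{P'}P=-\frac{a-b}{2\sinh\tau}, \label{system}
\end{equation}
with
\begin{equation}
a\to4,\qquad b\sim\frac{4\tau^3}{3\pi^2},\qquad P\sim\frac{\pi^2}{\tau^2}\qquad(\tau\to0),
\end{equation}
has a unique solution, which is regular for all $\tau>0$. The separation and the force are
\begin{equation}
\boxed{\;L=\frac{4q}{\pi\lambda\,b(\tau)},\qquad
\frac{dV}{dL}=\frac{q^2}{2\pi L}+\frac{\lambda q}{2}\Big[\frac{b'(\tau)}{b(\tau)}\sinh\tau-\cosh\tau\Big].\;} \label{main}
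\end{equation}
As $\tau$ runs from $0$ to $\infty$, $L$ decreases from $\infty$ to $0$. The field midway between the charges is $E=\lambda\cosh^2(\tau/2)$.

To recognize the transcendent, let $\varphi=\ln P$. Let a dot denote the derivative with respect to the geodesic distance $d$ between the branch points, given by $\tanh(d/2)=\ee^{-\tau}$. Then $\dot\varphi=(a-b)/2$ and $\ddot\varphi=(\ee^{-\varphi}a-\ee^{\varphi}b)/(2\sinh d)$. The constraint (\ref{constr}) fixes $a+b$ in terms of $\varphi$ and $\dot\varphi$, and eliminating it leaves
\[
2(\cosh\varphi-\cosh d)\,\ddot\varphi=\dot\varphi^2\sinh\varphi+2\dot\varphi\,\frac{1-\cosh d\cosh\varphi}{\sinh d}.
\]
In the variables $\eta=\tanh^2(d/2)$ and $W=\tanh^2(\varphi/2)$ this is
\begin{equation}
W_{\eta\eta}=\frac12\Big(\frac1W+\frac1{W-1}+\frac1{W-\eta}\Big)W_\eta^2-\Big(\frac1\eta+\frac1{\eta-1}+\frac1{W-\eta}\Big)W_\eta , \label{PVI}
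\end{equation}
with $1-W\sim(1-\eta)^2/\pi^2$ as $\eta\to1$. It is the sixth Painlev\'e equation with all four parameters equal to zero. Both $L$ and the force are algebraic functions of $\eta$, $W$ and $W_\eta$.

The large-distance expansion can now be carried to any order. Iterating (\ref{iter}),
\[
a=\frac{4\sinh\tau}{\tau}+O(\tau^5),\quad \tilde P=1+\frac{2\tau^3}{9\pi^2}+O(\tau^5),\quad
\tilde b=1+\frac{\tau^2}{10}-\frac{\tau^3}{9\pi^2}+\frac{\tau^4}{280}+O(\tau^5),
\]
so that $F/\lambda q=1+\tau^2/10+23\tau^4/4200+O(\tau^5)$. In terms of $\xi=(3\pi q/\lambda L)^{1/3}=\tau\tilde b^{1/3}$, this is $1+\xi^2/10-\xi^4/840+O(\xi^5)$. Integration gives
\begin{equation}
V={\rm const}+\lambda qL\Big[1+\frac3{10}\,\xi^2+\frac1{280}\,\xi^4+O(\xi^5)\Big], \label{series}
\end{equation}
where the bracket is a convergent power series for large $L$. The force has no $\xi^3$ term, so the Coulomb logarithm cancels exactly at large distances. The potential of the square-root model is therefore not a logarithm plus a linear term.

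\section{Final Remarks}

We have solved the two-charge problem of the square-root model at all separations, Eq.~(\ref{main}). For the other exponents we have reduced it to a linear boundary problem, proved that the flux stays in a bounded bag, and found the first two terms of the potential. This establishes the linear confinement reported in \cite{GH} for every $0<p<1$, and replaces the subleading terms given there. We have not found a closed system like (\ref{system}) for $p\ne1/2$. All our results concern the classical electrostatic energy (\ref{Vdef}).

Equation (\ref{PVI}), with the same coefficient $1/\pi^2$, was obtained by Doyon and Fonseca \cite{DF} for the spin correlation functions of the Ising field theory on a pseudosphere, when mass times curvature radius equals $1/2$. Their connection formula for this case reads
\[
W=\tfrac14\,\eta\,(\ln\eta+2-8\ln2)^2+O(\eta^2\ln^4\eta),\qquad \eta\to0 .
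\]
We have not rederived it, and nothing above depends on it. Granting it, together with its derivative, Eqs.~(\ref{constr}) and (\ref{main}) give the short-distance law
\begin{equation}
\frac{dV}{dL}=\frac{q^2}{2\pi L}+\frac{\lambda q}2\Big[\ln\frac{128\,q}{\pi\lambda L}-3\Big]+o(1).
\end{equation}
The crossover from Coulomb attraction to confinement is thus a Painlev\'e connection problem. Since (\ref{dirac}) does not depend on the sources, it is natural to ask whether configurations of more charges are also governed by isomonodromic equations.

\end{document}
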